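\documentclass[11pt, letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\MI}{\mathbb{I}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\vs}{V_{\mathrm{samp}}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\alg}{\textrm{Streaming 2-Ruling-Set}\xspace}
\newcommand{\whp}{w.h.p.\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\title{A Pass Optimal Semi-Streaming Algorithm\\ for the 2-Ruling Set Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the semi-streaming pass complexity of the $2$-ruling set problem is exactly two. We give a two-pass algorithm with $O(n\sqrt{\log \Delta})$ words of space and a three-pass variant with $O(n)$ words, and we prove that one pass requires $\Omega(n^{4/3})$ bits. This improves on the $O(1)$-pass algorithm of~[CKPU, DISC'23] and shows that the single-pass algorithm of~[AD, DISC'21] is optimal up to logarithmic factors. More generally, two passes are necessary and sufficient for $\beta$-ruling sets whenever $2\le\beta\le\frac13\log\log n$. One pass is known to suffice for $\beta\ge\log\log n$.

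The main obstacle for a two-pass algorithm is that it must collect the edges between uncovered nodes before it knows which nodes are uncovered. We prove that, in a suitable random greedy process, the nodes that are not yet certified as covered have total lifetime $O(n)$. The lifetime of a node controls how many edges it stores before it finds a certificate.
\end{abstract}

\section{Introduction}

In this paper, we determine how many passes over a graph stream are needed to find a ruling set. Let $G=(V,E)$ be a simple graph with $n$ nodes and maximum degree $\Delta$. An independent set is a \emph{$\beta$-ruling set} if every node is at distance at most $\beta$ from it. The case $\beta=1$ is the Maximal Independent Set (MIS) problem.

In the \emph{semi-streaming} model~\cite{FKMSZ}, the node set is known and the edges arrive one at a time, without deletions. The algorithm reads the stream in one or more passes and has $\Ot(n)$ bits of memory, where $\Ot$ hides factors polylogarithmic in $n$. The order of the edges is adversarial and may change between passes, but it does not depend on the algorithm's random bits. A word has $\Theta(\log n)$ bits, $\log$ denotes the binary logarithm, and we assume $\Delta\ge2$.

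Cambus, Kuhn, Pai, and Uitto~\cite{CKPU} showed how to find a $2$-ruling set in $O(1)$ rounds of the Congested Clique and linear-memory MPC models, and in $O(1)$ passes with $O(n)$ words. The two round bounds are asymptotically optimal. For streaming, they asked for the precise number of passes and noted that even one pass had not been excluded. Our main contribution is to settle this number in the semi-streaming model.

\begin{theorem*}[Main Theorem]
\leavevmode
\begin{enumerate}
\item[(1)] There are randomized streaming algorithms that find a $2$-ruling set in two passes with $O(n\sqrt{\log\Delta})$ words, and in three passes with $O(n)$ words. Their output is always correct, and the space bounds hold with high probability (\whp)\footnote{That is, with probability at least $1-n^{-c}$ for any desired constant $c$. The constants in the space bounds may depend on $c$. Throughout, $n$ is sufficiently large.}.
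\item[(2)] Every single-pass algorithm that finds a $2$-ruling set with probability at least $2/3$ uses $\Omega(n^{4/3})$ bits.
\item[(3)] For $2\le\beta\le\frac13\log\log n$, every single-pass algorithm that finds a $\beta$-ruling set with probability at least $2/3$ uses $\Omega(n^{1+6^{-\beta}}/\beta^3)$ bits.
\end{enumerate}
Consequently, for every $2\le\beta\le\frac13\log\log n$, the semi-streaming pass complexity of the $\beta$-ruling set problem is exactly two.
\end{theorem*}

Two gaps remain. If the space is restricted to $O(n)$ words, as in~\cite{CKPU}, the theorem shows that the optimal number of passes is two or three, and we do not determine which. For $\beta\ge3$, the exponent in~(3) does not match the known upper bounds.

\subsection{Previous Works on Ruling Sets and MIS}

An MIS can be found in $O(\log\log n)$ semi-streaming passes~\cite{ACGMW,GGKMR}, and Assadi, Konrad, Naidu, and Sundaresan~\cite{AKNS} proved that this is optimal. In a single pass, MIS requires $\Omega(n^2)$ bits~\cite{ACK,CDK}.

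For $2$-ruling sets in adversarial order, the best pass bound that we know of is the unspecified constant of~\cite{CKPU}. As written, that algorithm processes fifteen or more subgraphs in sequence when $\Delta$ is close to $n$. Giliberti and Parsaeian~\cite{GP} later derandomized it in the linear-memory MPC model.

In a single pass, Konrad, Pemmaraju, Riaz, and Robinson~\cite{KPRR} find a $\beta$-ruling set in $\Ot(\beta\, n^{1+1/2^{\beta-1}})$ space. This is $\Ot(n)$ for $\beta\ge\log\log n$, so the range of $\beta$ in our theorem is best possible up to the factor $\frac13$. Assadi and Dudeja~\cite{AD} improved the space for $\beta=2$ to $\Ot(n^{4/3})$, which part~(2) matches. They also obtained $\Ot(n)$ space for random-order streams, so part~(2) separates random from adversarial order. The lower bounds in~\cite{AD} concern a different variant, in which the chosen nodes must be further apart than the covering radius. To our knowledge, single-pass semi-streaming algorithms had not been excluded for any $\beta\ge2$.

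\subsection{A High-Level Technical Overview}

Given an independent set $I$, call a node \emph{dominated} if it is within distance $1$ of $I$ and \emph{covered} if it is within distance $2$. We take two ideas from~\cite{CKPU}. First, sampling each node $v$ with probability about $1/\sqrt{\deg(v)}$ induces $O(n)$ edges. Second, once a single neighbor of a node $w$ joins $I$, all neighbors of $w$ are covered.

Our first pass stores such a sample and computes an MIS $I$ on it. A direct approach would now use one pass to find the dominated nodes, another to find the covered nodes, and another to collect the remaining edges. We do these three tasks in the same pass. A few additional edges from the first pass give a set $Z$ of nodes that are \emph{known} to be dominated. In the second pass, a node stores edges until it sees a neighbor in $Z$.

To make this affordable, we build $I$ greedily over time. In each of the first $\sqrt{\deg(v)}$ steps, an undominated node $v$ joins $I$ with probability about $1/\deg(v)$. Let $y(v)$ be the time that $v$ spends in this process. We arrange that $v$ is in $Z$ with probability nearly $1/y(v)$ or more. Then a node $u$ stores roughly $y(u)$ edges to nodes of smaller lifetime before it meets $Z$. On the other hand, each node can be dominated for the first time only once. This bounds by $O(n)$ the total lifetime of the nodes that the first pass fails to certify as covered. The argument is a weighted, distance-two relative of the residual sparsity property of random greedy MIS~\cite{ACGMW}.

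The lower bounds start from the construction for MIS in~\cite{ACK,CDK}, where a biclique between two copies of a graph keeps the output away from most of one copy. This protects the nodes at distance exactly $\beta$ from a hidden target. We protect each of the closer layers by a further biclique whose presence the algorithm cannot remember. No set is a valid output both when all of these bicliques are present and when all are absent.

\section{\alg}\label{sec:alg}

For a graph $H$ and a node set $X$, let $N_H[X]$ consist of $X$ and its neighbors in $H$. Let $D=\lceil n^{3/5}\rceil$. A node $v$ is \emph{light} if $1\le\deg(v)\le D$ and \emph{heavy} if $\deg(v)>D$. Isolated nodes play no role until the last step of the algorithm. The next definition splits nodes into pieces of bounded degree, which we need to obtain high probability bounds.

\begin{definition}[Arcs and Ports]
If $\{v,w\}$ is one of the first $D$ edges at $v$ in the first pass, it creates an \emph{arc} $(v,w)$ that leaves $v$ and enters $w$. The arcs entering $w$ are divided, in order of arrival, into batches of size $D$, where the last batch may be smaller. Each batch is a \emph{port}.
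\end{definition}

There are at most $nD$ arcs, and hence at most $2n$ ports. Exactly $\deg(v)$ arcs leave a light node $v$, and they lie in different ports.

We use independent labels, uniform in $(0,1)$: two labels $r(v)$ and $\rho(v)$ for each node, a label $s(P)$ for each port, and a label $q(a)$ for each arc. For an arc $a$ in port $P$ we write $s(a)=s(P)$. For non-isolated nodes, define
\[
\kappa(v)=\lceil r(v)\deg(v)\rceil,
\qquad
\vs=\Bigl\{v:\ \min\{r(v),\rho(v)\}\le 1/\sqrt{\deg(v)}\Bigr\}.
\]
The \emph{key} $\kappa(v)$ is uniform in $\{1,\dots,\deg(v)\}$. A \emph{leader} is a light node with $\kappa(v)\le\sqrt{\deg(v)}$. Every leader is in $\vs$, because $r(v)\le\kappa(v)/\deg(v)$.

Let $\varphi(x)=x\sqrt{1+\ln x}$ for $x\ge1$. The subgraph $F\subseteq G$ consists of the following edges, where an arc stands for its underlying edge:
\begin{enumerate}
\item[(F1)] all edges of $G[\vs]$;
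\item[(F2)] for each non-isolated $v$, the arc leaving $v$ with the smallest label $s$, and the edge to the neighbor of $v$ with the smallest label $\rho$;
\item[(F3)] each arc $a$ that leaves a light node $v$ and has $s(a)\le\kappa(v)^{-3/2}$;
\item[(F4)] each arc $a$ that leaves a light node $v$ and has $q(a)\le1/\varphi(\kappa(v))$.
\end{enumerate}

\begin{algorithm}[tbh]
\caption{\alg}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input}: A stream of the edges of $G=(V,E)$.
\State Read the stream and store $F$. \label{line:F}
\State Compute a greedy MIS $I$ of $G[\vs]$. Scan the leaders first, by increasing key and with ties broken by identifier, and then the rest of $\vs$. \label{line:I}
\State $Z\gets N_F[I]$. \label{line:Z}
\State $A\gets V\setminus N_F[Z]$. \label{line:A}
\State Read the stream again. If an edge has an endpoint in $Z$, remove its other endpoint from $A$. If both of its endpoints are currently in $A$, store it. \label{line:scan}
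\State Compute an MIS $I'$ of $G[A]$ from the stored edges. \label{line:last}
\Statex \textbf{Output}: $I\cup I'$.
\end{algorithmic}
\end{algorithm}

The \emph{linear-space variant} of Algorithm~\ref{alg:main} omits rule (F4) and sets $Z\gets N_G[I]$ in Line~\ref{line:Z}. We analyze the two versions together. In both we have $\vs\subseteq Z\subseteq N_G[I]$, since $I$ is maximal in $G[\vs]\subseteq F$.

\begin{theorem}\label{thm:correct}
Both versions of Algorithm~\ref{alg:main} always output a $2$-ruling set.
\end{theorem}
\begin{proof}
After Line~\ref{line:scan} we have $A=V\setminus N_G[Z]$. Since $A$ only shrinks, all edges of $G[A]$ were stored, so Line~\ref{line:last} can be carried out. As $I\subseteq Z$, no node of $A$ is adjacent to $I$, and $I\cup I'$ is independent. The nodes of $N_G[Z]$ are within distance $2$ of $I$, and the nodes of $A$ are within distance $1$ of $I'$.
\end{proof}

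\subsection{The Size of the Sampled Subgraph}

Most of our tail bounds use Lemma~\ref{lem:readk}. It applies to \emph{read-$k$} families, that is, to functions of independent random variables in which each variable affects at most $k$ of the functions.

\begin{lemma}\label{lem:F}
With high probability, rules (F1)--(F3) select $O(n)$ edges and rule (F4) selects $O(n\sqrt{\log\Delta})$ edges.
\end{lemma}
\begin{proof}
Rule (F2) selects at most $2n$ edges. A light node of degree $d$ has $d$ outgoing arcs and a uniform key. The expected numbers of its arcs selected by (F3) and (F4) are therefore
\[
\sum_{j=1}^{d}j^{-3/2}\le3
\qquad\text{and}\qquad
\sum_{j=1}^{d}\frac1{\varphi(j)}\le1+\int_1^{\Delta}\frac{dx}{\varphi(x)}\le2\sqrt{1+\ln\Delta}.
\]
Each label affects at most $D$ arcs. By Lemma~\ref{lem:readk}, each of the two totals is at most twice its mean plus $n$, except with probability $e^{-n/D}$.

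For (F1), nodes join $\vs$ independently, each with probability at most $2/\sqrt{\deg(v)}$. As in~\cite{CKPU}, orient each edge towards an endpoint of larger degree. Every edge is of at least one of the following three kinds.

\emph{Both endpoints are light.} An edge with tail $v$ is in $G[\vs]$ with probability at most $4/\deg(v)$, so the expected number of such edges is at most $4n$. Their indicators form a read-$D$ family, so there are at most $9n$ of them \whp

\emph{The head is heavy and the tail $v$ has degree at most $n^{1/5}$.} The probability that $v$ has at least $j$ heavy neighbors in $\vs$ is at most $(2n^{1/5}/\sqrt D)^j\le(2n^{-1/10})^j$. Taking $j$ to be a large constant, \whp every such $v$ contributes $O(1)$ edges.

\emph{The tail $v$ has degree above $n^{1/5}$.} The expected number of out-neighbors of $v$ in $\vs$ is at most $2\sqrt{\deg(v)}$. By Lemma~\ref{lem:readk}, the number is at most $5\sqrt{\deg(v)}$ except with probability $e^{-n^{1/10}}$. Moreover, $\sum_{v\in\vs}\sqrt{\deg(v)}$ is a sum of independent terms in $[0,\sqrt n]$ with mean at most $2n$. It is thus at most $5n$ except with probability $e^{-\sqrt n}$. Hence there are at most $25n$ such edges \whp
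\end{proof}

\subsection{Counting the Candidate Nodes}

Let $I_0$ be the set of leaders in $I$. It depends only on the labels $r$, and it can be generated as follows. A \emph{slot} is a pair $(\tau,v)$ where $v$ is light and $\tau$ is an integer with $1\le\tau\le\sqrt{\deg(v)}$. Start with $I_0=\emptyset$ and visit the slots in lexicographic order. The slot $(\tau,v)$ is \emph{open} if $v\notin N_G[I_0]$ when it is visited. At an open slot we reveal whether $\kappa(v)=\tau$, and if so we add $v$ to $I_0$.

If $(\tau,v)$ is open, then all earlier slots of $v$ were open, and all that has been revealed about $\kappa(v)$ is that $\kappa(v)\ge\tau$. Given the past, $v$ thus joins at this slot with probability $1/(\deg(v)-\tau+1)\ge1/\deg(v)$.

\begin{definition}[Lifetimes and Candidates]\label{def:cand}
Let $v$ be light. Its \emph{lifetime} $y(v)$ is one plus the number of its open slots. An arc leaving $v$ is \emph{hit} if its port contains an arc leaving some $x\in I_0$ with $\kappa(x)\le y(v)$. Let $g(v)$ be the fraction of the arcs leaving $v$ that are not hit.

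Let $a$ be the arc leaving $v$ with the smallest label $s$. The node $v$ is \emph{cleared} if $a$ is hit and $s(a)\le y(v)^{-3/2}$. Otherwise it is a \emph{candidate}. The set of candidates is $C$.
\end{definition}

These notions are used only in the analysis. The open slots of $v$ are $(1,v),\dots,(y(v)-1,v)$, and so $y(v)\le2\sqrt{\deg(v)}$. The values $y(v)$ and $g(v)$ depend only on the labels $r$, and $C$ depends only on $r$ and $s$.

\begin{lemma}\label{lem:alive}
With high probability, every non-isolated node that is in $A$ after Line~\ref{line:A} is a candidate.
\end{lemma}
\begin{proof}
Let $v$ be cleared, with arc $a=(v,w)$ as in Definition~\ref{def:cand}. The port of $a$ contains an arc $(x,w)$ with $x\in I_0$ and $\kappa(x)\le y(v)$. Its label is $s(a)\le y(v)^{-3/2}\le\kappa(x)^{-3/2}$, so (F3) selects it and $w\in Z$. Since (F2) selects $a$, we have $v\in N_F[Z]$.

A heavy node $v$ has a neighbor whose label $\rho$ is at most $n^{-1/2}$, except with probability $e^{-D/\sqrt n}\le e^{-n^{1/10}}$. In that case (F2) joins $v$ to a node of $\vs\subseteq Z$. A union bound over the heavy nodes finishes the proof.
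\end{proof}

The next lemma is the key estimate. Each open slot gives its node a chance to reach new ports, and there are only $2n$ ports to reach.

\begin{lemma}\label{lem:lifetime}
With probability at least $1-e^{-n/D}$, we have $\sum_{v\text{ light}}y(v)g(v)\le7n$.
\end{lemma}
\begin{proof}
Let $(\tau_i,v_i)$ be the $i$-th slot, and let $\xi_i$ indicate that $v_i$ joins $I_0$ at this slot. If the slot is open, let $u_i$ be the number of ports that contain an arc leaving $v_i$ but no arc leaving a node that joined $I_0$ earlier. Otherwise let $u_i=0$. Then $u_i\le D$, and $u_i$ is determined by the past. Each port contributes at most once to $\sum_iu_i\xi_i$, so this sum is at most $2n$.

Since $1-e^{-z}\ge z/2$ for $z\in[0,1]$,
\[
\E\bigl[e^{-u_i\xi_i/D}\mid\text{past}\bigr]
\le1-\frac{1-e^{-u_i/D}}{\deg(v_i)}
\le\exp\Bigl(-\frac{u_i}{2D\deg(v_i)}\Bigr).
\]
Put $W=\sum_iu_i/\deg(v_i)$. Applying this inequality slot by slot gives
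\[
\E\Bigl[\exp\Bigl(\frac{W}{2D}-\frac1D\sum_iu_i\xi_i\Bigr)\Bigr]\le1 .
\]
Hence $\E[e^{W/(2D)}]\le e^{2n/D}$, and $\Pr[W>6n]\le e^{-n/D}$ by Markov's inequality.

At an open slot $(\tau_i,v_i)$, all earlier members of $I_0$ have key at most $\tau_i<y(v_i)$. So the port of every arc that leaves $v_i$ and is not hit is counted in $u_i$, which gives $u_i/\deg(v_i)\ge g(v_i)$. It follows that $W\ge\sum_v(y(v)-1)g(v)\ge\sum_vy(v)g(v)-n$.
\end{proof}

\begin{lemma}\label{lem:cand}
With high probability, $\sum_{v\in C}y(v)\le33n$.
\end{lemma}
\begin{proof}
Fix labels $r$ for which the bound of Lemma~\ref{lem:lifetime} holds. The arcs leaving a light node $v$ have independent labels $s$, so the arc with the smallest label is uniform among them. Using $\deg(v)\ge y(v)^2/4$, we get
\[
\Pr[v\in C]\le g(v)+\bigl(1-y(v)^{-3/2}\bigr)^{\deg(v)}\le g(v)+e^{-\sqrt{y(v)}/4}.
\]
As $ye^{-\sqrt y/4}\le64e^{-2}<9$ for all $y\ge0$, the mean of $\sum_{v\in C}y(v)$ is at most $16n$. The terms $y(v)\mathbf 1[v\in C]$ lie in $[0,2\sqrt D]$ and form a read-$D$ family in the port labels. By Lemma~\ref{lem:readk}, their sum exceeds $33n$ with probability at most $\exp(-n/(2D^{3/2}))=\exp(-\Omega(n^{1/10}))$.
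\end{proof}

\subsection{Counting the Stored Edges}

\begin{lemma}\label{lem:scan}
With high probability, Line~\ref{line:scan} stores $O(n\sqrt{\log\Delta})$ edges. In the linear-space variant, it stores $O(n)$ edges \whp
\end{lemma}
\begin{proof}
Let $\psi=\varphi$ for Algorithm~\ref{alg:main}, and let $\psi(y)=y$ for the variant. Fix labels $r$ and $s$ for which the bound of Lemma~\ref{lem:cand} holds. This fixes $I_0$, the lifetimes and $C$. Using the remaining labels $\rho$ and $q$, we declare some candidates $v$ to be \emph{witnesses}.
\begin{itemize}
\item Suppose that $y(v)>\sqrt{\deg(v)}$. Then $v$ is a witness if $\rho(v)\le1/\sqrt{\deg(v)}$. This has probability at least $1/y(v)$, and it implies $v\in\vs\subseteq Z$.
\item Otherwise $(y(v),v)$ is a slot that is not open. So we can fix some $x\in I_0$ with $\kappa(x)\le y(v)$ that is equal or adjacent to $v$. If $x=v$, or if we run the variant, then $v\in Z$ and we always call $v$ a witness. In the remaining case, $v$ is a witness if (F4) selects the arc $(x,v)$, which exists because $x$ is light. This has probability $1/\varphi(\kappa(x))\ge1/\varphi(y(v))$, and it implies $v\in Z$.
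\end{itemize}
Thus all witnesses are in $Z$, and each candidate $v$ is a witness with probability at least $1/\psi(y(v))$. These events are independent, because different candidates use different labels.

For $u\in C$, list the neighbors $v\in C$ of $u$ with $y(v)\le y(u)$, in the order in which their edges to $u$ arrive in Line~\ref{line:scan}. Let $X_u$ be the position of the first witness in the list, or the length of the list if it has no witness. Then $X_u$ is stochastically dominated by a geometric variable with mean $\psi(y(u))\le\psi(2\sqrt D)$. Candidates are light, so the $X_u$ form a read-$D$ family in the witness indicators. Lemma~\ref{lem:readk} with $b=2\psi(2\sqrt D)$ shows that, except with probability $\exp(-\Omega(n^{1/10}/\sqrt{\log n}))$,
\[
\sum_{u\in C}X_u\le n+2\sum_{u\in C}\psi(y(u)).
\]
The right-hand side is at most $67n$ in the variant. For $\psi=\varphi$ it is $O(n\sqrt{\log\Delta})$, since $y(u)\le2\sqrt\Delta$.

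By Lemma~\ref{lem:alive}, \whp every stored edge joins two candidates. Charge it to an endpoint $u$ of larger lifetime, breaking ties arbitrarily. Once the edge from $u$ to a witness has arrived, $u$ is no longer in $A$. Hence at most $X_u$ edges are charged to $u$.
\end{proof}

\section{Implementation of \alg}

By Theorem~\ref{thm:correct}, it remains to count passes and space.

\subsection{Two Passes}

The graph $F$ is defined through the final degrees, which are unknown during the first pass. We therefore maintain the graph that rules (F1)--(F4) define for the prefix of the stream read so far. We keep the degree and labels of every node, the label and size of every port, and the labels of the arcs currently selected. Labels of ports and arcs are drawn when these are created, and an arc never changes its port.

Rule (F2) needs two running minima per node. The other rules are monotone. When the degree of a non-isolated node grows, the node can only leave $\vs$, it can only change from light to heavy, and its key can only increase. So an edge that fails one of these rules never satisfies it later. After each arrival, we update the degrees, test the new edge, and discard the edges that no longer qualify. Each prefix is itself a graph stream, so Lemma~\ref{lem:F} and a union bound over at most $n^2$ prefixes bound the space at all times.

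Finally, labels are only compared with each other and with polynomially many fixed thresholds. If labels and thresholds are truncated to $O(\log n)$ bits, then \whp no comparison changes. The correctness of the output does not depend on the precision. Line~\ref{line:scan} is the second pass, and Lemma~\ref{lem:scan} bounds its space. The other lines do not read the stream.

\begin{theorem}\label{thm:two}
There is a two-pass algorithm that finds a $2$-ruling set and uses $O(n\sqrt{\log\Delta})$ words \whp
\end{theorem}

\subsection{Three Passes and Linear Space}

The linear-space variant stores $F$ in the same way. It spends one more pass to compute $Z=N_G[I]$, using one bit per node. Lemmas~\ref{lem:F} and~\ref{lem:scan} give the following theorem, which completes part~(1) of the Main Theorem.

\begin{theorem}\label{thm:three}
There is a three-pass algorithm that finds a $2$-ruling set and uses $O(n)$ words \whp
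\end{theorem}

\section{Single-Pass Lower Bounds}

In this section, an algorithm keeps $S$ bits of memory between consecutive edges and has free access to a random string $\omega$. It produces its output from $\omega$ and its final memory state. On every stream of distinct edges, it must succeed with probability at least $2/3$. On streams that repeat an edge, we extend its behavior arbitrarily.

\subsection{A Tight Bound for 2-Ruling Sets}

Let $d=\lfloor(n/8)^{1/3}\rfloor$ and $N=d^2$. For $h\in\{0,1\}$ and $i\in[N]$, the \emph{cluster} $X_{h,i}$ has $d$ left nodes and $d$ right nodes, with each side numbered by $[d]$. The graph has two copies of every cluster, and it is padded to $n$ nodes with isolated nodes.

Choose the following independently and uniformly: strings $x^0,x^1\in\{0,1\}^{[N]\times[d]\times[d]}$, a string $x^2\in\{0,1\}^{[N]\times[N]}$, and pointers $p_h=(i_h,a_h,b_h)\in[N]\times[d]\times[d]$ for $h\in\{0,1\}$. Each string has $d^4$ bits. Write $p=(p_0,p_1)$.

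In every cluster $X_{h,i}$, left node $a_h$ and right node $b_h$ are the \emph{terminals}, and the other nodes form the \emph{body}. The clusters $X_{0,i_0}$ and $X_{1,i_1}$ are \emph{special}. The body nodes of all other clusters are \emph{outer} nodes. The stream has four segments, each listed in sorted order.
\begin{description}
\item[Segments $h=0,1$.] In both copies, join left node $a$ to right node $b$ of $X_{h,i}$ whenever $x^h(i,a,b)=1$.
\item[Segment $2$.] In both copies, join the body of $X_{0,i}$ completely to the body of $X_{1,j}$ whenever $x^2(i,j)=1$.
\item[Segment $3$.] Join every outer node of the first copy to every outer node of the second copy.
\end{description}
The \emph{critical bits} are $c=(c_0,c_1,c_2)=(x^0(p_0),x^1(p_1),x^2(i_0,i_1))$. Call a node set $Y$ \emph{cautious} if it has the following three properties: in some copy it contains no outer node; in neither copy does it meet the bodies of both special clusters; and in neither copy does it contain both terminals of a special cluster. Whether $Y$ is cautious depends only on $Y$ and $p$.

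\begin{lemma}\label{lem:cautious}
If $c=(1,1,1)$, every independent set is cautious. If $c=(0,0,0)$, no $2$-ruling set is cautious.
\end{lemma}
\begin{proof}
If $c=(1,1,1)$, a set that violates any of the three properties contains an edge.

Let $c=(0,0,0)$ and let $Y$ be cautious. Choose a copy in which $Y$ has no outer node, a special cluster $X$ of this copy whose body misses $Y$, and a terminal $t\notin Y$ of $X$. The two terminals of $X$ are not adjacent, so all neighbors of $t$ are body nodes of $X$ on the side opposite to $t$. Inside $X$, their neighbors lie on the side of $t$, so each is $t$ or a body node. Outside $X$, their neighbors are outer nodes of the same copy, because $c_2=0$. Hence no node of $Y$ is within distance $2$ of $t$.
\end{proof}

\begin{theorem}\label{thm:lb2}
Every single-pass algorithm for $2$-ruling sets has $S=\Omega(n^{4/3})$.
\end{theorem}
\begin{proof}
Let $M_h$ be the memory after segment $h$, and let $\Gamma$ indicate that the output is cautious. Then $\Gamma$ is a function of $(M_2,p,\omega)$, while $c$ is uniform and independent of $(p,\omega)$. Writing $\MI$ for mutual information in nats,
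\[
\MI(c;\Gamma)\le\MI(c;M_2\mid p,\omega)
\le\sum_{h=0}^2\MI(c_h;M_2\mid p,\omega,x^{<h})
\le\sum_{h=0}^2\MI(c_h;M_h\mid p,\omega,x^{<h}).
\]
The second inequality uses the chain rule and the fact that $c_h$ is independent of $(p,\omega,x^{<h})$, which determines the earlier critical bits. The third is data processing: $M_2$ is computed from $M_h$, $p$, $\omega$ and the later strings, and these strings are independent of $(p,\omega,x^{\le h})$.

Segments $0$ and $1$ do not depend on $p$, and segment $2$ does not depend on $(i_0,i_1)$. So Lemma~\ref{lem:index} applies to the three terms, with $J=p_0$, $J=p_1$ and $J=(i_0,i_1)$ respectively, and with $R$ consisting of the other conditioning variables. It gives $\MI(c;\Gamma)\le3S/d^4$.

By Lemma~\ref{lem:cautious}, $\gamma_1=\Pr[\Gamma=1\mid c=(1,1,1)]\ge2/3$ and $\gamma_0=\Pr[\Gamma=1\mid c=(0,0,0)]\le1/3$. With $\gamma=\Pr[\Gamma=1]$, Pinsker's inequality gives
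\[
\MI(c;\Gamma)\ge\tfrac18\bigl(2(\gamma_1-\gamma)^2+2(\gamma_0-\gamma)^2\bigr)\ge\tfrac1{72}.
\]
Therefore $S\ge d^4/216=\Omega(n^{4/3})$.
\end{proof}

\subsection{Larger Covering Radius}

The construction above fails for $\beta\ge3$, because the two terminals of a cluster are typically at distance at most $3$. We now use random targets that are far apart, and we plant the bicliques between their layers among many random ones.

Let $2\le\beta\le\frac13\log\log n$, $k=\beta+2$ and $\sigma=\lfloor n^{6^{-\beta}}\rfloor$. Then $\sigma\ge2^{(\log n)^{1/8}}$, which exceeds every fixed power of $\log n$. Put $w_i=\sigma^{6^i}$. By leaving at most half of the nodes isolated and renaming $n$, we may assume that $w_\beta$ divides $n$. Let $m=\lfloor n\sigma/(4k)\rfloor$.

Choose a uniformly random chain
\[
V=T_0\supseteq T_1\supseteq\dots\supseteq T_\beta\supseteq K,
\qquad |T_i|=n\sigma/w_i,\quad |K|=k .
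\]
For $0\le i<\beta$, let $H_i$ be a list of $m-1$ independent uniform $k$-subsets of $T_i$. We define graphs $G_i$ and sets $C_i\subseteq T_i$ inductively, starting from the empty graph $G_0$ and $C_0=V$.
\begin{itemize}
\item For $t\in C_i$, the \emph{layer} $L_i(t)$ is the set of nodes at distance exactly $i$ from $t$ in $G_i$. For $t\in T_i\setminus C_i$, let $L_i(t)=\emptyset$.
\item For $e\subseteq T_i$, let $\link_i(e)$ consist of all edges between $L_i(t)$ and $L_i(t')$, over distinct $t,t'\in e$.
\item For $i<\beta$, let $G_{i+1}=G_i\cup\bigcup_{e\in H_i}\link_i(e)$. Let $C_{i+1}$ consist of the nodes of $T_{i+1}\cap C_i$ whose distance in $G_{i+1}$ from all other nodes of $T_{i+1}\cap C_i$ exceeds $2i+3$.
\end{itemize}
Distinct nodes of $C_i$ are thus at distance more than $2i+1$ in $G_i$. Their balls of radius $i$ are disjoint, and no edge of $G_i$ joins two of these balls. In particular, both endpoints of an edge in any $\link_i(e)$ are at distance at least $i$ from every $t\in C_i$. This gives the following property.
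\begin{quote}
$(\ast)$ Adding edge sets $\link_i(e)$ to $G_i$ does not change the set of nodes at distance $j$ from $t$, for any $t\in C_i$ and $j\le i$.
\end{quote}

\begin{lemma}\label{lem:clean}
With probability $1-o(1)$, we have $K\subseteq C_\beta$.
\end{lemma}
\begin{proof}
A node of $T_i$ lies in at most $mk/|T_i|\le w_i/4$ members of $H_i$ in expectation. Call $H_i$ \emph{balanced} if no node lies in more than $w_i$ of its members. By Lemma~\ref{lem:readk}, all lists are balanced except with probability $\beta ne^{-\sigma/2}=o(1)$.

We claim that if $H_0,\dots,H_{i-1}$ are balanced, then all degrees in $G_i$ are less than $w_i$, and the radius-$i$ ball of every $t\in C_i$ in $G_i$ has at most $w_i^{1/3}$ nodes. This is clear for $i=0$. Suppose that it holds for $i$ and that $H_i$ is balanced. A node lies in at most one layer $L_i(t)$, so it gains at most $(k-1)w_i^{4/3}$ edges. All degrees in $G_{i+1}$ are therefore at most $kw_i^{4/3}-1<w_{i+1}$. By $(\ast)$, the ball of radius $i+j$ around $t\in C_i$ in $G_{i+1}$ has at most
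\begin{equation}\label{eq:ball}
w_i^{1/3}\bigl(kw_i^{4/3}\bigr)^j
\end{equation}
nodes. For $j=1$ this is at most $w_i^2=w_{i+1}^{1/3}$, since $k\le\sigma^{1/3}$. The claim follows.

Now let $t$ be a uniform element of $K$. Condition on $t$, on $T_0,\dots,T_i$ and on balanced lists $H_0,\dots,H_i$, and suppose that $t\in C_i$. This fixes $G_{i+1}$. If $t'\in C_i$ is within distance $2i+3$ of $t$ in $G_{i+1}$, then the radius-$i$ ball of $t'$ meets the radius-$(i+3)$ ball of $t$. The former balls are disjoint, so by~\eqref{eq:ball} there are at most $k^3w_i^{13/3}$ such nodes $t'$. Each $t'\ne t$ is in $T_{i+1}$ with conditional probability at most $|T_{i+1}|/|T_i|=w_i^{-5}$. So $t\notin C_{i+1}$ with probability at most $k^3\sigma^{-2/3}$. Summing over the levels and the $k$ elements of $K$ gives $\beta k^4\sigma^{-2/3}=o(1)$.
\end{proof}

Make each entry of each list $H_i$ \emph{active} independently with probability $1/2$. For $c=(c_0,\dots,c_{\beta-1})\in\{0,1\}^\beta$, the random stream $\mathcal D_c$ has segments $0,\dots,\beta$. For $i<\beta$, segment $i$ is the union of $\link_i(e)$ over the active $e\in H_i$, together with $\link_i(K)$ if $c_i=1$. Segment $\beta$ is $\link_\beta(K)$. Each segment is listed in sorted order and without repetition.

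In this subsection, a node set $Y$ is \emph{cautious} if, for each $0\le i\le\beta$, it meets $L_i(t)$ for at most one $t\in K$.

\begin{lemma}\label{lem:cautious2}
Suppose that $K\subseteq C_\beta$. Then the stream repeats no edge. If all $c_i=1$, every independent set is cautious. If all $c_i=0$, no $\beta$-ruling set is cautious.
\end{lemma}
\begin{proof}
An edge of segment $i$ joins two different layers $L_i(\cdot)$, so it is not in $G_i$. It is not in $\link_j(K)$ for $j<i$ either, because the endpoints of those edges are at distance less than $i$ from a node of $K\subseteq C_i$. So it does not occur in an earlier segment.

If all $c_i=1$, the graph contains $\link_i(K)$ for all $0\le i\le\beta$, which gives the second claim.

If all $c_i=0$, the graph is contained in $G_\beta\cup\link_\beta(K)$. By $(\ast)$, applied at each level, all nodes within distance $\beta$ of a node $t\in K$ lie in $L_0(t)\cup\dots\cup L_\beta(t)$. A cautious set meets this union for at most $\beta+1<k$ nodes $t\in K$, so it is not a $\beta$-ruling set.
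\end{proof}

\begin{theorem}\label{thm:lbbeta}
For $2\le\beta\le\frac13\log\log n$, every single-pass algorithm for $\beta$-ruling sets has $S=\Omega(n^{1+6^{-\beta}}/\beta^3)$.
\end{theorem}
\begin{proof}
For $0\le j\le\beta$, let $\gamma_j$ be the probability that the output on $\mathcal D_c$ is cautious, where $c_i=0$ for $i<j$ and $c_i=1$ for $i\ge j$. Lemmas~\ref{lem:clean} and~\ref{lem:cautious2} give $\gamma_0\ge2/3-o(1)$ and $\gamma_\beta\le1/3+o(1)$.

The experiments defining $\gamma_j$ and $\gamma_{j+1}$ differ only in $c_j$. Insert $K$ into $H_j$ at a uniform position $J\in[m]$, and call the resulting list $H_j^+$. Let $R$ consist of $\omega$, the sets $T_0,\dots,T_j$, the lists $H_0,\dots,H_{j-1}$ with their activity bits, and $H_j^+$. Given the other components of $R$, the set $K$ is a uniform $k$-subset of $T_j$ and is independent of $H_j$. So $H_j^+$ is a list of $m$ independent uniform subsets whatever the value of $J$, and $J$ is independent of $R$.

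Let $x\in\{0,1\}^m$ record which entries of $H_j^+$ are active, with $x_J=c_j$. Since $c_i=0$ for $i<j$, the memory $M$ after segment $j$ is a function of $(x,R)$, and it is the same function in both experiments. The two experiments are thus the setting of Lemma~\ref{lem:index}, conditioned on $x_J=1$ and on $x_J=0$.

The pair $(R,J)$ determines $K$ and $H_j$. The graphs $G_i$ and the layers do not depend on any activity bit. Hence the rest of the chain, the later lists and segments, and all layers can be generated from $(R,J)$ and fresh randomness, in the same way in both experiments. Continuing the algorithm from $M$ then decides whether its output is cautious. By Lemma~\ref{lem:index}, $|\gamma_j-\gamma_{j+1}|\le\sqrt{2S/m}$.

Summing over $j$ gives $\beta\sqrt{2S/m}\ge1/3-o(1)$, so $S=\Omega(m/\beta^2)=\Omega(n\sigma/\beta^3)$.
\end{proof}

Since $\sigma/\beta^3$ exceeds every fixed power of $\log n$, one pass does not suffice with $\Ot(n)$ space. A $2$-ruling set is a $\beta$-ruling set for all $\beta\ge2$, so two passes suffice by Theorem~\ref{thm:two}. This completes the proof of the Main Theorem.

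\section{Concentration and Information Inequalities}

We use Finner's generalization of H\"older's inequality~\cite{Finner}: if nonnegative random variables $f_1,\dots,f_\ell$ form a read-$k$ family, then $\E[\prod_jf_j]\le\prod_j\E[f_j^k]^{1/k}$. The following tail bound is a standard consequence; see also~\cite{GLSS}.

\begin{lemma}[Read-$k$ Tail Bound]\label{lem:readk}
Let $X_1,\dots,X_\ell$ be a read-$k$ family and let $b>0$. Suppose that, for each $j$, either $X_j\in[0,b]$ and $\E[X_j]\le\mu_j$, or $X_j$ is stochastically dominated by a geometric variable on $\{1,2,\dots\}$ with mean $\mu_j\le b/2$. Then, for all $\lambda>0$,
\[
\Pr\Bigl[\sum_jX_j\ge2\sum_j\mu_j+\lambda\Bigr]\le e^{-\lambda/(kb)}.
\]
\end{lemma}
\begin{proof}
We have $\E[e^{X_j/b}]\le e^{2\mu_j/b}$ in both cases. In the first, this follows from $e^z\le1+2z$ on $[0,1]$. In the second,
\[
\E[e^{X_j/b}]\le\frac1{1-\mu_j(1-e^{-1/b})}\le\frac1{1-\mu_j/b}\le e^{2\mu_j/b}.
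\]
Apply Finner's inequality to $f_j=e^{X_j/(kb)}$, and then Markov's inequality.
\end{proof}

The last lemma is the usual information bound for the one-way Index problem~\cite{KNR}. See~\cite{CT} for the basic facts on mutual information and for Pinsker's inequality.

\begin{lemma}[Index Bound]\label{lem:index}
Let $x$, $J$ and $R$ be independent, with $x$ uniform in $\{0,1\}^m$ and $J$ uniform in $[m]$. Let $M$ be a function of $(x,R)$ that takes at most $2^S$ values. Then $\MI(x_J;M\mid J,R)\le S/m$. Moreover, the laws of $(R,J,M)$ given $x_J=0$ and given $x_J=1$ have total variation distance at most $\sqrt{2S/m}$.
\end{lemma}
\begin{proof}
The bits of $x$ are independent given $R$, so $\sum_j\MI(x_j;M\mid R)\le\MI(x;M\mid R)\le S$. This is the first claim. As $x_J$ is a uniform bit independent of $(J,R)$, it follows that $\MI(x_J;(R,J,M))\le S/m$. If the two conditional laws are at distance $\delta$, each is at distance $\delta/2$ from their average. Pinsker's inequality then gives $2(\delta/2)^2\le S/m$.
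\end{proof}

\end{document}
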